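\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\lessapprox}
\newcommand{\ls}{\lesssim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tU}{\widetilde{U}_{QG}}
\newcommand{\tUo}{\widetilde{U}_{0,QG}}
\newcommand{\tO}{\widetilde{\Omega}_{QG}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\bV}{\overline{V}}
\newcommand{\Bm}{\dot{B}^{-1}_{\infty,\infty}}
\newcommand{\dv}{\operatorname{div}}
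\newcommand{\curl}{\operatorname{curl}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{Global existence and quasi-geostrophic asymptotics for ill-prepared data up to the critical size $\ee^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rotating stratified Boussinesq system in $\R^3$ as the Rossby number $\ee$ goes to zero, for a Froude ratio $F\in\,]\frac12,2[$, $F\neq1$. We prove convergence to the 3D quasi-geostrophic system for smooth data whose oscillating part has size $\ee^{-\gamma}$, for every $\gamma<1$. The known range was $\gamma<\frac18$, and uniform convergence fails for $\gamma=1$. The initial datum of the limit is given by the nonlinear potential vorticity of Ertel, and the rate $\ee^{1-\gamma}$ is optimal up to an arbitrarily small loss. For any positive diffusion coefficients the solutions are global and the convergence is uniform in time. Without diffusion the result holds on every bounded time interval. It then shows that small solutions with uniform potential vorticity live longer than any inverse power of their size.
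\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

A fluid subject to fast rotation and strong stratification, with Rossby number $\ee$ and Froude number $\ee F$, is described by the Primitive System
\begin{equation}
\begin{cases}
\p_tU_\ee+v_\ee\cdot\n U_\ee-LU_\ee+\frac1\ee\cA U_\ee=\frac1\ee(-\n\Phi_\ee,0),\\
\dv v_\ee=0,\qquad {U_\ee}_{|t=0}=U_{0,\ee}.
\end{cases}
\tag{$PE_\ee$}\label{PE}
\end{equation}
Here $x\in\R^3$, $U_\ee=(v_\ee,\theta_\ee)$ collects the velocity and the potential temperature, and
$$
LU=(\nu\Delta v,\nu'\Delta\theta),\qquad \cA U=(-v^2,v^1,F^{-1}\theta,-F^{-1}v^3).
$$
We treat the \emph{viscous case} $\nu,\nu'>0$, with no relation between the coefficients, and the \emph{inviscid case} $\nu=\nu'=0$. We set $\nu_0=\min(\nu,\nu')$. For a field $g$ with four components, $g\cdot\n$ stands for $\sum_{i\leq3}g^i\p_i$.

A solution is made of a slow vortical flow and of fast inertia-gravity waves. The question addressed here is how large the waves may be before the slow flow stops obeying the quasi-geostrophic equations. The size $\ee^{-1}$ is a natural limit: for such waves, advection is as strong as the Coriolis force.

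\subsection{Strong solutions}

Since $\cA$ is skew-symmetric, the local theory is that of the Euler and Navier-Stokes equations. Divergence-free data in $H^s$, $s\geq3$, generate a unique local solution. It continues as long as its $H^s$ norm is bounded, and its $L^2$ norm does not increase. In the viscous case we also use the Fujita-Kato theorem: if $\|U_\ee(t_0)\|_{\dot H^{1/2}}\leq c\nu_0$, then the solution is global, and its norms in $\dot H^{1/2}$, $\dot H^1$, $\dot H^2$ and $\dot H^3$ do not increase after $t_0$.

\subsection{The limit system, the QG/osc decomposition}

With $\Delta_F=\p_1^2+\p_2^2+F^2\p_3^2$, define
$$
\Omega(U)=\p_1v^2-\p_2v^1-F\p_3\theta,\qquad \cK=(-\p_2,\p_1,0,-F\p_3)\Delta_F^{-1}.
$$
Then $\Omega\cK=Id$, and $\cQ=\cK\Omega$ is an orthogonal projector. The fields $U_{QG}=\cQ U$ and $U_{osc}=U-\cQ U$ are the quasi-geostrophic and oscillating parts of $U$. The limit system is
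\begin{equation}
\p_t\tO+\tU\cdot\n\tO=\Gamma\tO,\qquad \tU=\cK\tO,\qquad \tU(0)=\tUo,
\tag{$QG$}\label{QG}
\end{equation}
where $\Gamma=\Omega L\cK=\Delta\Delta_F^{-1}(\nu\p_1^2+\nu\p_2^2+\nu'F^2\p_3^2)$. The symbol of $\Gamma$ is at most $-\nu_0|\xi|^2$. Quasi-geostrophic fields satisfy (see \cite[Proposition 1]{C20})
\begin{equation}\label{QGid}
\Omega(U\cdot\n U)=U\cdot\n\Omega(U).
\end{equation}

The limit was justified for well-prepared data by Bourgeois and Beale \cite{BB} and Chemin \cite{Ch}. For $F\neq1$ the waves disperse, which allows ill-prepared data: see Charve \cite{C04} in the viscous case, and Dutrifoy \cite{Du} and Jo, Kim and Lee \cite{JKL} in the inviscid case. For $\nu=\nu'$ and a small quasi-geostrophic part, Iwabuchi, Mahalov and Takada \cite{IMT} obtained global solutions for oscillating parts of size $c\,\ee^{-\delta/2}$ in $\dot H^{\frac12+\delta}$, $\delta\leq\frac18$. Charve \cite{C20} proved global existence and convergence rates with a large quasi-geostrophic part. He allowed the size $\ee^{-\gamma}$ with $\gamma<\frac1{20}$ when $\nu=\nu'$, and a much smaller exponent otherwise. The best range known to us is $\gamma<\frac18$ for $\nu=\nu'$ \cite{C23a,C23b}.

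These proofs use that the waves are small in a space-time norm such as $L^2L^\infty$. Such an approach cannot pass $\gamma=\frac12$. Indeed, a wave of size $\ee^{-\gamma}$ keeps this size during a time $\ee$, so its $L^2L^\infty$ norm is at least of order $\ee^{\frac12-\gamma}$.

At $\gamma=\frac12$ the quantity $\Omega(U_\ee)$ also ceases to be the right slow unknown. It must be replaced by the anomaly of Ertel's potential vorticity,
\begin{equation}\label{Ertel}
q_\ee=\Omega(U_\ee)-\ee J(U_\ee,U_\ee),\qquad J(U,U')=F\curl v\cdot\n\theta'=F\dv(\theta'\curl v).
\end{equation}
Its role in the presence of strong waves is well known in formal wave-mean flow theory \cite{BM,WY}. We call $\cK q_\ee$ the \emph{balanced part} of $U_\ee$.

\subsection{Statement of the results}

\begin{thm}\label{Th}
Let $F\in\,]\frac12,2[$, $F\neq1$, and consider the viscous or the inviscid case. Let $\gamma\in[\frac12,1[$, $\alpha_0>0$ and $0<\beta<\min(\alpha_0,1-\gamma)$. There is an integer $s=s(\gamma,\alpha_0,\beta)$ with the following property. For all $C_0,T\geq1$ there is $\ee_0>0$ such that, if $\ee\leq\ee_0$, if $U_{0,\ee}$ is divergence-free, if $\tUo$ is quasi-geostrophic, and if
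\begin{gather}
\|U_{0,\ee}\|_{H^s}+\|\widehat{U_{0,\ee,osc}}\|_{L^\infty}\leq C_0\ee^{-\gamma},\tag{$H_1$}\label{H1}\\
\|\cK q_\ee(0)-\tUo\|_{L^2}\leq C_0\ee^{\alpha_0},\qquad \|\tUo\|_{H^s}\leq C_0,\tag{$H_2$}\label{H2}
\end{gather}
then the following statements hold.
\begin{enumerate}
\item System \eqref{PE} has a unique solution in $C([0,T],H^s)$, and
\begin{equation}\label{main}
\|\cK q_\ee(t)-\tU(t)\|_{W^{1,\infty}}\leq\ee^\beta\qquad\text{for all }t\in[0,T].
\end{equation}
\item In the viscous case the solution is global, and \eqref{main} holds for all $t\geq0$.
\item We have $\|U_{\ee,osc}\|_{L^2_TL^\infty}\leq\ee^{\beta-\frac12}$ and
$$
\|U_{\ee,QG}-\tU\|_{L^1_TL^\infty}+\sup_{t\leq T}\Big\|\int_0^tU_{\ee,osc}\,dt'\Big\|_{L^\infty}\leq\ee^\beta .
$$
\end{enumerate}
\end{thm}

In particular $U_\ee$ converges to $\tU$ in the sense of distributions. The next result shows that \eqref{H2} does not restrict the oscillating part, and that the exponents cannot be improved.

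\begin{prop}\label{sharp}
Let $s\geq10$.
\begin{enumerate}
\item Let $w$ be divergence-free and oscillating, let $\tUo$ be quasi-geostrophic, and set $r=\|w\|_{H^s}+\|\tUo\|_{H^s}$. If $\ee r$ is small enough, there is a divergence-free $U_{0,\ee}$ with
$$
U_{0,\ee,osc}=w,\qquad \cK q_\ee(0)=\tUo,\qquad \|U_{0,\ee}\|_{H^s}\leq2r.
$$
\item Let $\gamma\in[\frac12,1]$. There are $c,C_0>0$ such that, for all small $\ee$, some data satisfy \eqref{H1} and \eqref{H2} with $\cK q_\ee(0)=\tUo$, and
$$
\sup_{t\leq\ee}\|q_\ee(t)-\tO(t)\|_{L^\infty}\geq c\,\ee^{1-\gamma}.
$$
In particular the convergence \eqref{main} fails for $\gamma=1$.
\end{enumerate}
\end{prop}

Theorem \ref{Th} also gives a lifespan estimate at fixed rotation and stratification.

\begin{cor}\label{life}
Consider the inviscid system with $\ee=1$ and $F\in\,]\frac12,2[$, $F\neq1$. For every $k\geq2$ there is an integer $s$ with the following property. For every $T\geq1$ there is $a_0>0$ such that, if $U_0$ is divergence-free with potential vorticity anomaly $q_0$, and
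$$
\|U_0\|_{H^s}+\|\widehat{U_{0,osc}}\|_{L^\infty}\leq a\leq a_0,\qquad \|\cK q_0\|_{H^s}\leq b\leq a,
$$
then the solution exists in $H^s$ at least up to the time $T\min(a^{-k},b^{-1})$.
\end{cor}

\begin{rem}
The closest result to Corollary \ref{life} is due to Del Zotto, Melzi and Xiang \cite{DMX}. For flows independent of $x_2$ with $q_0=0$, they reach the time $a^{-2}$ in the same range of $F$, and $a^{-4/3}$ for all $F\neq1$. Lifespans governed by the vorticity alone were obtained for other fluid models by Ionescu and Lie \cite{IL} and Sun \cite{Sun}. For rotation without stratification, see \cite{GHPW,GPW,RT}.
\end{rem}

\begin{rem}
Smaller data are covered by taking $\gamma=\frac12$. For such data \eqref{H2} reduces to the usual assumption on $U_{0,\ee,QG}$, because the quadratic term in \eqref{Ertel} is small. At $\gamma=\frac12$ the two assumptions differ: purely oscillating data $\ee^{-1/2}w$ lead to the limit with initial datum $-\cK J(w,w)$.
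\end{rem}

\begin{rem}
The Fourier bound in \eqref{H1} holds if $\|U_{0,\ee}\|_{L^1}\ls\ee^{-\gamma}$. We need much more regularity than \cite{C20,C23b}, which work near $\dot H^{1/2}$. We prove nothing for $F\notin\,]\frac12,2[$, where three waves can resonate. We also leave open the sizes which differ from $\ee^{-1}$ by a logarithmic factor.
\end{rem}

The proof uses the absence of three-wave resonances for $\frac12<F<2$, a classical observation \cite{SW}. It allows a normal form in the sense of Shatah \cite{Sh} and a modified energy in the spirit of \cite{HITW}. We write both as averages along the linear flow; a related factorization appears in \cite{DMX}.

Two difficulties remain. First, a wave can resonate with a wave and a vortical mode. We handle this at the top order by giving the weight $\ee^{-1}$ to the potential vorticity in the energy. Second, the dispersion degenerates at horizontal and at vertical wave vectors, so that Strichartz estimates in $L^2L^\infty$ lose a power of $\ee$ for data in $H^s$. We recover this power with a negative anisotropic Sobolev norm, which the cubic terms propagate thanks to Strichartz estimates in mixed norms.

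Section 2 contains the proofs of the results. The appendix collects the product laws, the frequency truncation and the dispersive estimates.

\section{Proof of the results}

Throughout, a \emph{multiplier} is a Fourier multiplier whose symbol is smooth outside the origin and homogeneous of degree $0$. We may assume that $U_{0,\ee}\in H^\infty$. Indeed, for fixed $\ee$, a fine enough regularization satisfies \eqref{H1} and \eqref{H2} with $2C_0$, and the uniform $H^s$ bounds proved below pass to the limit.

\subsection{The limit system}

\begin{lem}\label{lemQG}
Let $s\geq4$ and $\|\tUo\|_{H^s}\leq C_0$. System \eqref{QG} has a unique global solution in $C(\R_+,H^s)$, whose norm on $[0,T]$ is bounded in terms of $C_0$ and $T$. In the viscous case,
$$
\|\n^k\tU(t)\|_{L^2}\leq C(1+t)^{-k/2}\qquad(k\leq s,\ t\geq0).
$$
\end{lem}

\noindent\textbf{Proof:} This is classical. Without diffusion, $\|\tU\|_{L^2}$ and the Lebesgue norms of $\tO$ are conserved. The logarithmic estimate for $\n\cK\tO$ then bounds the $H^s$ norm, as for the 2D Euler equations.

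With diffusion, the $L^2$ estimates for $\tU$ and $\tO$ give $\n\tU\in L^2(\R_+,H^1)$, hence $\tU\in L^2(\R_+,L^\infty)$. Moreover
$$
\frac d{dt}\|\n^k\tU\|_{L^2}^2+\nu_0\|\n^{k+1}\tU\|_{L^2}^2\leq C\|\tU\|_{L^\infty}^2\|\n^k\tU\|_{L^2}^2 .
$$
We multiply by $(1+t)^k$ and argue by induction on $k$. $\blacksquare$

\subsection{Auxiliary systems}

We use the fast variables
$$
V(t)=\ee U_\ee(\ee t)=(u,\theta),\qquad \bV(t)=\ee\tU(\ee t),\qquad q(t)=\ee q_\ee(\ee t)=\Omega(V)-J(V,V).
$$
Let $\PP$ be the Leray projector on the first three components, $\cL=-\PP\cA\PP$ and $\Pi=\PP-\cQ$. Then
\begin{equation}\label{fast}
\p_tV=\cL V+\PP G_0,\qquad G_0=-V\cdot\n V+\ee LV .
\end{equation}
The operator $\cL$ is skew-symmetric and $\cL\cQ=0$. On the range of $\Pi$ its eigenvalues are $\pm i\omega$ (see \cite[Appendix]{C20}), where
$$
\omega(\xi)=\frac{(F^{-2}|\xi_h|^2+\xi_3^2)^{1/2}}{|\xi|},\qquad \xi_h=(\xi_1,\xi_2).
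$$
Thus $\cS(\sigma)=e^{\sigma\cL}\Pi$ and $\cL^{-1}=-\omega^{-2}\cL$ are multipliers, and $\cL^{-1}\cL=\Pi$. The derivatives of the symbol of $\cS(\sigma)$ grow polynomially in $\sigma$.

Since $\omega$ lies between $1$ and $F^{-1}$, and $\frac12<F<2$, all the phases $\Psi=\pm\omega(\xi)\pm\omega(\xi')\pm\omega(\xi'')$ lie in a fixed compact subset of $\R\setminus\{0\}$. We can therefore fix a real Schwartz function $\chi$ such that
\begin{equation}\label{chi}
\int_\R\chi(\sigma)\,\p_\sigma e^{i\sigma\Psi}\,d\sigma=1\qquad\text{for all these phases.}
\end{equation}

We decompose the solution as
$$
V=W+Y+N,\qquad W=\Pi V,\quad Y=\cK q,\quad N=\cK J(V,V),
$$
and we set $\Xi=\cL^{-1}V$ and $D_t=\p_t+V\cdot\n$. By \eqref{fast},
\begin{equation}\label{Xi}
(\p_t-\cL)W=\Pi G_0,\qquad \p_t\Xi=W+\cL^{-1}G_0 .
\end{equation}

\subsubsection{The potential vorticity}

The absolute vorticity $\varpi=e_3+\curl u$ and the function $\vartheta=x_3-F\theta$ satisfy
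$$
D_t\varpi=\varpi\cdot\n u-F^{-1}\n\theta\times e_3+\ee\nu\Delta\curl u,\qquad D_t\vartheta=-\ee\nu'F\Delta\theta .
$$
We have $\varpi\cdot\n\vartheta=1+q$, and $\n\theta\times e_3$ is orthogonal to $\n\vartheta$. This gives Ertel's law:
\begin{equation}\label{PV}
D_tq=\ee G_q,\qquad G_q=\Omega(LV)-J(LV,V)-J(V,LV)=\Gamma q+\Omega(LW)+H,
\end{equation}
where $H=\Gamma J(V,V)-J(LV,V)-J(V,LV)$. With $M(g,g')=\cK(g\cdot\n\Omega(g'))$ we obtain
\begin{equation}\label{Yeq}
\p_tY+M(V,Y)=\ee\Gamma Y+\ee\cQ LW+\ee\cK H,\qquad \p_t\bV+M(\bV,\bV)=\ee\Gamma\bV .
\end{equation}

\subsubsection{Normal forms}

We write $E_d(g_1,\dots,g_n)$ for any multilinear expression built from $g_1,\dots,g_n$ with pointwise products, multipliers and exactly $d$ derivatives. Finite sums and averages against $\chi$ are allowed. Since $\cK\dv$ is a multiplier, $N=E_1(V,V)$, $\cK H=E_3(V,V)$, and $M(g,g')=E_1(g,g')$ for divergence-free $g$.

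For the waves we set
$$
\cB(g,g')=-\int\chi(\sigma)\,\cS(-\sigma)\big(\cS(\sigma)g\cdot\n\cS(\sigma)g'\big)\,d\sigma,\qquad \tW=W-\cB(V,V).
$$
By \eqref{chi},
$$
(\p_t-\cL)\cB(V,V)=-\Pi(W\cdot\n W)+\cB(G_0,V)+\cB(V,G_0).
$$
Hence $(\p_t-\cL-\ee\Pi L)\tW=G_W$, with
\begin{align}
G_W&=-\Pi\big((Y+N)\cdot\n V+W\cdot\n(Y+N)\big)+\ee\Pi L\big(Y+N+\cB(V,V)\big)\notag\\
&\quad-\cB(G_0,V)-\cB(V,G_0)\notag\\
&=E_2(V,V,V)+E_1(V,Y)+\ee E_2(Y)+\ee E_3(V,V).\label{GW}
\end{align}

For the balanced part we set
$$
Y'=Y-\bV,\qquad \cR=M(\Xi,Y)-\ee\cQ L\Xi,\qquad \tY=Y'+\cR .
$$
These three fields are quasi-geostrophic. By \eqref{Xi}, the derivative $\p_t\cR$ cancels the terms $M(W,Y)$ and $\ee\cQ LW$ in \eqref{Yeq}. We find
\begin{equation}\label{tY}
\p_t\tY-\ee\Gamma\tY+\cQ(\bV\cdot\n\tY+\tY\cdot\n\bV)=G_Y,
\end{equation}
where we have polarized \eqref{QGid}, and where
\begin{align*}
G_Y={}&-M(Y',Y')-M(N,Y)+M(\cL^{-1}G_0,Y)+M(\Xi,\p_tY)\\
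&+M(\bV,\cR)+M(\cR,\bV)+\ee\cK H-\ee\Gamma\cR-\ee\cQ L\cL^{-1}G_0 .
\end{align*}
Let $V'$ stand for any of $V$, $Y$, $\bV$. Replacing $\p_tY$ by means of \eqref{Yeq}, we get
\begin{equation}\label{GY}
G_Y=-\cQ(Y'\cdot\n Y')+E_2(V',V',Y)+\ee E_3(V',V')+\ee E_4(V,V,V)+\ee^2E_4(V).
\end{equation}
The last three terms vanish in the inviscid case.

\subsection{Energy estimates}

Fix an integer $s\geq10$ and $p\in[4,\infty[$. Let $s'=s-1$ in the inviscid case and $s'=s-2$ in the viscous case. We use $\|g\|_{H^k}^2=\sum_{|\alpha|\leq k}\|\p^\alpha g\|_{L^2}^2$ and set
$$
\cE=\|V\|_{H^s}^2+\ee^{-1}\|q\|_{H^{s'}}^2,\qquad y=\|V\|_{W^{6,p}} .
$$

\begin{prop}\label{energy}
For every $C_1$ there are $c,C>0$ with the following property. Let $\ee\leq c$, and let $V$ solve \eqref{fast} on $[t_0,t_1]$ with
$$
y\leq c,\qquad \int_{t_0}^{t_1}y^2\,dt\leq1,\qquad \|Y\|_{W^{6,p}}\leq C_1\ee .
$$
Then $\cE(t)\leq Ce^{C\ee(t-t_0)}\cE(t_0)$. In the viscous case, for every $\kappa\geq1$,
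\begin{equation}\label{damped}
\cE(t)\leq Ce^{-\kappa\ee(t-t_0)}\cE(t_0)+C_\kappa\,\ee^{-1}\|V(t_0)\|_{L^2}^2,
\end{equation}
where $C$ does not depend on $\kappa$.
\end{prop}

\noindent\textbf{Proof:} Write
$$
e=\|V\|_{H^s},\qquad f=\|\n V\|_{H^s},\qquad h=\|q\|_{H^{s-1}},\qquad j=\|q\|_{H^{s'}}.
$$
We call \emph{admissible} a term which is $O((y^2+\ee)\cE+yeh)$. Terms containing $f$ will occur only in the viscous case. We use the monomials of Section \ref{products} and the bound \eqref{moser}. The usual product laws give
$$
\|\n N\|_{L^\infty}\ls y^2,\quad \|\n N\|_{H^{s-1}}\ls ye,\quad \|\n Y\|_{H^{s-1}}\ls h\ls e,\quad \|\n Y\|_{L^\infty}+\|\n q\|_{L^\infty}\ls\min(\ee,y).
$$
For $\fm=\cS(\sigma)$ or $\fm=\cL^{-1}$, equation \eqref{fast} and Lemma \ref{comm} give
\begin{equation}\label{Dm}
D_t(\fm V)=\fm\cL V+R_\fm+\ee\fm LV,\qquad \|R_\fm\|_{H^s}\ls ye,\quad \|\n R_\fm\|_{L^\infty}\ls y^2 .
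\end{equation}
All constants grow at most polynomially in $\sigma$.

\emph{Step 1: the norm of $V$.} We have $\frac12\frac d{dt}e^2+\nu_0\ee f^2\leq\cC(V,V,V)$, where
$$
\cC(g_1,g_2,g_3)=-\sum_{|\alpha|\leq s}\big([\p^\alpha,g_1\cdot\n]g_2\,\big|\,\p^\alpha g_3\big)_{L^2}
$$
is a sum of $s$-monomials. Those containing $N$ are $O(y^2e^2)$, and those containing $Y$ are $O(yeh+\ee e^2)$. So $\cC(V,V,V)-\cC(W,W,W)$ is admissible. With $W_\sigma=\cS(\sigma)V$, define
$$
\cC_1=\int\chi(\sigma)\,\cC(W_\sigma,W_\sigma,W_\sigma)\,d\sigma=O(ye^2).
$$
We differentiate $\cC_1$ by means of \eqref{rule} and \eqref{Dm}.
\begin{itemize}
\item The terms $\cS(\sigma)\cL V=\p_\sigma W_\sigma$ add up to $\cC(W,W,W)$, by \eqref{chi}.
\item The terms with $R_\fm$ and the quartic monomials are $O(y^2e^2)$.
\item In the terms with $\ee\cS(\sigma)LV$ we move one derivative of $L$ onto the other factors. They become $(s+1)$-monomials, and are $O(\ee yf^2)$.
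\end{itemize}
Therefore
\begin{equation}\label{step1}
\frac d{dt}\Big(\frac12e^2-\cC_1\Big)+\nu_0\ee f^2\leq\text{admissible}+C\ee yf^2 .
\end{equation}

\emph{Step 2: the norm of $q$.} Let $\cC'$ be defined as $\cC$, with $s'$ in place of $s$. By \eqref{PV},
$$
\frac1{2\ee}\frac d{dt}j^2+\nu_0\|\n q\|_{H^{s'}}^2\leq\ee^{-1}\cC'(V,q,q)+(\Omega(LW)|q)_{H^{s'}}+(H|q)_{H^{s'}} .
$$
The last two terms occur only in the viscous case. Then $\|H\|_{H^{s-3}}\ls ye$, so the last one is $O(yeh)$. Since $j\leq(\ee\cE)^{1/2}$, any field $g$ satisfies
\begin{equation}\label{Cprime}
\ee^{-1}|\cC'(g,q,q)|\ls\|\n g\|_{L^\infty}\cE+\|\n g\|_{H^{s'-1}}(\ee\cE)^{1/2}.
\end{equation}
This is admissible for $g=Y$, because $\|\n Y\|_{H^{s'-1}}\ls j$. It is also admissible for $g=N$, $g=R_{\cL^{-1}}$ and $g=\ee\cL^{-1}LV$. To remove the term $g=W$ we introduce
$$
\cC_2=\ee^{-1}\cC'(\Xi,q,q)=O\big((y+\ee^{1/2})\cE\big).
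$$
By \eqref{rule}, \eqref{Dm} and \eqref{Cprime}, the derivative of $\cC_2$ equals $\ee^{-1}\cC'(W,q,q)$, up to admissible terms and two other contributions.
\begin{itemize}
\item The quartic monomials in $(V,\Xi,q,q)$ contribute $O(\ee^{-1}(y^2j^2+\ee yej+\ee^2e^2))$, which is admissible.
\item In the viscous case we also get $\cC'(\Xi,G_q,q)+\cC'(\Xi,q,G_q)$. We have $\|G_q\|_{H^{s-2}}\ls f$ and $\|\n G_q\|_{L^\infty}\ls y$. So these terms are $O(yfj+yej+\ee ef)$, which is admissible up to $C\ee f^2$.
\end{itemize}

\emph{Step 3: the linear coupling.} Let $\cC_3=(\Omega(L\Xi)|q)_{H^{s'}}$, which vanishes in the inviscid case. After one integration by parts, $\cC_3$ is a sum of integrals $\int\p^{\alpha_1}\Xi\,\p^{\alpha_2}q$ with $2\leq|\alpha_1|\leq s$ and $1\leq|\alpha_2|\leq s-1$. Thus $|\cC_3|\ls eh\ls e^2$.

We differentiate it by means of \eqref{rule}. The main term is $(\Omega(LW)|q)_{H^{s'}}$, and $R_{\cL^{-1}}$ contributes $O(yeh)$. Since $q=\Omega(Y)$, the commutators are $s$-monomials in $(V,\Xi,Y)$, hence admissible. The terms with $\ee\cL^{-1}LV$ and $\ee G_q$ are $O(\ee f^2)$, because $\|q\|_{H^s}\ls f$. Together with Step 2 this gives
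\begin{equation}\label{step3}
\frac d{dt}\Big(\frac{j^2}{2\ee}-\cC_2-\cC_3\Big)+\nu_0\|\n q\|_{H^{s'}}^2\leq\text{admissible}+C\ee f^2 .
\end{equation}

\emph{Step 4: conclusion.} Let
$$
\cE'=\Lambda\Big(\frac12e^2-\cC_1\Big)+\frac{j^2}{2\ee}-\cC_2-\cC_3 .
$$
We choose $\Lambda$ large and then $c$ small. Then $\cE'$ is equivalent to $\cE$, and the dissipation in \eqref{step1} absorbs all the terms in $f^2$. In the inviscid case $h^2\leq\ee\cE$. In the viscous case $h^2\ls\ee\cE+\|\n q\|_{H^{s'}}^2$. Applying Young's inequality to $yeh$, we obtain in both cases
$$
\frac d{dt}\cE'+\frac{\nu_0}2\big(\ee f^2+\|\n q\|_{H^{s'}}^2\big)\leq C(y^2+\ee)\cE' .
$$
The first estimate follows from Gronwall's lemma.

In the viscous case we use interpolation and the bound $\|q\|_{H^{-1}}\ls\|V\|_{L^2}$ to get
$$
(C+\kappa)\ee\cE'\leq\frac{\nu_0}2\big(\ee f^2+\|\n q\|_{H^{s'}}^2\big)+C_\kappa\|V\|_{L^2}^2 .
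$$
Hence $\frac d{dt}\cE'\leq(Cy^2-\kappa\ee)\cE'+C_\kappa\|V(t_0)\|_{L^2}^2$, which gives \eqref{damped}. $\blacksquare$

\subsection{The bootstrap assumptions}\label{setting}

\emph{Parameters.} We set
$$
\eta=\tfrac1{10}\min(\beta,\alpha_0-\beta,1-\gamma-\beta),\qquad a=\ee^{1-\gamma},\qquad A=a\ee^{-\eta},
$$
so that $\ee^{1/2}\leq a\leq A\leq\ee^{\beta+9\eta}$. Let $\delta>0$ be small, $p=1/\delta$ and $s\geq K_1/\delta+50$, where $K_1$ is the absolute constant of Lemma \ref{trunc}.

The notation $x\la x'$ means $x\leq C\ee^{-K\delta}x'$, where $K$ is an \emph{absolute} constant and $C$ does not depend on $\ee$. In particular $|\log\ee|\la1$. Only finitely many such estimates are used. We will choose $\delta$ at the end, in terms of $\eta$.

\emph{Time intervals.} In the inviscid case we use one interval $I_0=[0,T/\ee]$, with scale $\ell=1$. In the viscous case we use $I_0=[0,1/\ee]$ and $I_n=[4^{n-1}/\ee,4^n/\ee]$, with scale $\ell=2^n$. We stop at the first index $n_*$ such that $2^{n_*}\geq\ee^{-4}$. In both cases there are $O(|\log\ee|)$ intervals, $|I_n|\ls\ell^2/\ee$, and $\ell$ is comparable to $(1+\ee t)^{1/2}$ on $I_n$. By Lemma \ref{lemQG} and interpolation,
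\begin{equation}\label{bV}
\|\n^k\bV\|_{L^2}\ls\ee\ell^{-k}\quad(k\leq s),\qquad \|\n^k\bV\|_{L^\infty}\ls\ee\ell^{-k-\frac32}\quad(k\leq1).
\end{equation}
Below, time norms are taken over $I=I_n\cap[0,t^*]$, where $t^*$ is the bootstrap time.

\emph{Norms.} We write $L^r_3L^{r'}_h=L^r(\R_{x_3};L^{r'}(\R^2))$ and $X=L^6+L^\infty_3L^4_h$. We define
$$
\|g\|_Z^2=\int\Big(\frac1{|\xi_3|+\ee^{1/2}}+\frac1{|\xi_h|+\ee^{1/2}}\Big)|\widehat g(\xi)|^2\,d\xi .
$$
Thus $\|g\|_Z\ls\ee^{-1/4}\|g\|_{L^2}$. Let $(\Delta_\zeta)$ be a Littlewood-Paley decomposition in $x_3$, indexed by $\zeta=2^k\ee^{1/2}$, $k\geq0$. Its first block contains all the frequencies $|\xi_3|\leq\ee^{1/2}$. The main norm is
$$
\cN(g)=\|g\|_{L^\infty Z}+\sup_\zeta\zeta^{1/4}\|\Delta_\zeta g\|_{L^2L^4_3L^\infty_h}+\|g\|_{L^2X}+\ee^{1/8}\ell^{-1}\|g\|_{L^2L^4}.
$$

\emph{Assumptions.} Let $b=\ee^{1+\beta}$ in the inviscid case and $b=\ee^{3/4}A^{1/2}$ in the viscous case. We assume that on each $I$,
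\begin{gather}
\ell^k\|\n^kV\|_{L^\infty L^2}\leq\ee^{-11}\quad(k\leq s),\tag{$B_1$}\label{B1}\\
\cN(V)\leq A,\tag{$B_2$}\label{B2}\\
\|Y'\|_{L^\infty L^2}\leq b,\qquad \|Y'\|_{L^\infty L^\infty}\leq\ee^{1+\beta}\ell^{-1}.\tag{$B_3$}\label{B3}
\end{gather}

By \eqref{B1} and \eqref{bV}, all the fields we consider are tame in the sense of Lemma \ref{trunc}. That lemma lets us estimate $E_d(g_1,\dots,g_n)$ as a pointwise product with frequencies $\la\ell^{-1}$, multiplied by $\ell^{-d}$. We use it constantly. We omit its remainders, which are $O(\ee^{100})$ while the total time is $O(\ee^{-9})$.

The $L^2$ estimate and \eqref{B3} give
\begin{equation}\label{basic}
\begin{gathered}
\|V\|_{L^\infty L^2}+\|V\|_{L^\infty L^\infty}\la a,\qquad \|Y\|_{L^\infty L^\infty}\ls\ee,\\
\|Y\|_{L^\infty L^2}\ls\ee+b\ls\ee^{3/4}A^{1/2}.
\end{gathered}
\end{equation}
By Bernstein's inequalities, a tame field satisfies
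\begin{equation}\label{Bern}
\|g\|_{L^2L^\infty}\la\cN(g),\qquad \cN(g)\la\|g\|_{L^\infty Z}+\ell^{-1}\|g\|_{L^2L^2}.
\end{equation}
It follows that
\begin{equation}\label{NY}
\cN(Y)+\cN(\bV)\la\ee^{1/4}A^{1/2}\leq\ee^{\eta/2}A .
\end{equation}
Hence $\cN(V')+\|V'\|_{L^2L^\infty}\la A$ for $V'\in\{V,Y,\bV\}$.

\subsection{Estimates for the high derivatives}

On $I_n$, the field $V_n(t,x)=\ell^{-1}V(t,\ell x)$ solves \eqref{fast} with $\ee_n=\ee\ell^{-2}$ in place of $\ee$. Its balanced part is $Y_n=\ell^{-1}Y(t,\ell x)$. We check the assumptions of Proposition \ref{energy} for $V_n$.

For a tame field $g$, Lemma \ref{trunc} gives $\|\ell^{-1}g(\ell\,\cdot)\|_{W^{6,p}}\la\ell^{-1}\|g\|_{L^p}$. Moreover
$$
\|g\|_{L^p}\leq\|g\|_{L^\infty}^{1-2\delta}\|g\|_{L^2}^{2\delta}.
$$
We deduce from \eqref{basic}, \eqref{Bern} and \eqref{B3} that
$$
\|V_n\|_{L^\infty W^{6,p}}\la a,\qquad \|V_n\|_{L^2W^{6,p}}\la A,\qquad \|\ell^{-1}Y'(\ell\,\cdot)\|_{W^{6,p}}\la\ee^\beta\ee_n .
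$$
By \eqref{bV} we also have $\|\ell^{-1}\bV(\ell\,\cdot)\|_{H^8}\ls\ee_n$. So Proposition \ref{energy} applies when $\delta$ and $\ee$ are small.

Let $\cE_n$ be the energy of $V_n$. By \eqref{H1}, $\cE_0(0)\ls\ee^{-1}$. In the inviscid case this gives $\cE_0\ls\ee^{-1}$ on $I$.

In the viscous case we have $\ee_n|I_n|\geq\frac34$ and $\ee_n^{-1}\|V_n\|_{L^2}^2\ls\ee^{-1}$. At the common endpoint of $I_n$ and $I_{n+1}$ we have $\cE_{n+1}\leq4^{s+1}\cE_n$. Taking $\kappa$ large in \eqref{damped}, we obtain
$$
\cE_{n+1}(\min I_{n+1})\leq\tfrac12\cE_n(\min I_n)+C\ee^{-1}.
$$
Thus $\cE_n\ls\ee^{-1}$ on $I$, uniformly in $n$. In both cases,
\begin{equation}\label{imp1}
\ell^k\|\n^kV\|_{L^2}=\ell^{5/2}\|\n^kV_n\|_{L^2}\ls\ee^{-21/2}\qquad(k\leq s).
\end{equation}

\subsection{Estimates for the oscillating part}

We bound the terms of \eqref{GW} in $L^1Z$. The first one is handled by Proposition \ref{tri}. For the others we use $\|\cdot\|_Z\ls\ee^{-1/4}\|\cdot\|_{L^2}$ and \eqref{basic}:
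\begin{align*}
\|E_2(V,V,V)\|_{L^1Z}&\la A^3,\\
\|E_1(V,Y)\|_{L^1Z}&\la\ee^{-1/4}\ell^{-1}|I|^{1/2}\|V\|_{L^2L^\infty}\|Y\|_{L^\infty L^2}\la A^{3/2},\\
\|\ee E_2(Y)\|_{L^1Z}&\la\ee^{3/4}\ell^{-2}|I|\,\|Y\|_{L^\infty L^2}\la\ee^{1/2}A^{1/2}\leq A^{3/2},\\
\|\ee E_3(V,V)\|_{L^1Z}&\la\ee^{3/4}\ell^{-3}|I|^{1/2}\|V\|_{L^2L^\infty}\|V\|_{L^\infty L^2}\la A^2 .
\end{align*}
Summing over the intervals, we get $\int_0^{t^*}\|G_W\|_Z\,dt\la A^{3/2}$.

The fields $\cB(V,V)$ and $N$ have the form $E_1(V,V)$. By Proposition \ref{tri} and \eqref{Bern},
\begin{equation}\label{quad}
\|E_1(V,V)\|_{L^\infty Z}\la a^2,\qquad \cN(E_1(V,V))\la aA .
\end{equation}
Moreover $\|W(0)\|_Z\la a$ by \eqref{H1}: we use the bound on $\widehat W(0)$ for $|\xi|\leq\ee^{-\delta}$, and the $H^s$ bound elsewhere.

The operator $\cL+\ee\Pi L$ is dissipative on the range of $\Pi$ for the inner product of $Z$. Consequently
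$$
\sup_{t\leq t^*}\|\tW(t)\|_Z\la a+A^{3/2}.
$$
Let $\cJ$ be the frequency truncation of Lemma \ref{trunc} on $I$. We have
$$
\|\ee\Pi L\cJ\tW\|_{L^1Z}\la\ee\ell^{-2}|I|\,\|\tW\|_{L^\infty Z}\ls\|\tW\|_{L^\infty Z}.
$$
So Proposition \ref{Stri}, applied to $\cJ\tW$, gives $\cN(\tW)\la a+A^{3/2}$. Since $V=\tW+\cB(V,V)+N+Y$, we conclude from \eqref{NY} and \eqref{quad} that
\begin{equation}\label{imp2}
\cN(V)\la\ee^{\eta/2}A .
\end{equation}

\subsection{Estimates for the balanced part}

We have $\cR=E_1(V,Y)+\ee E_2(V)$. By \eqref{basic} and \eqref{H2},
\begin{equation}\label{R}
\|\cR\|_{L^2}+\ell\|\cR\|_{L^\infty}\la\ee a,\qquad \|\tY(0)\|_{L^2}\la\ee^{1+\alpha_0}+\ee a .
\end{equation}

\subsubsection{The $L^2$ estimate}

The terms of \eqref{GY} satisfy
\begin{align*}
\|\cQ(Y'\cdot\n Y')\|_{L^1L^2}&\la\ell^{-1}|I|\,\ee^{1+\beta}\ell^{-1}b\ls\ee^\beta b,\\
\|E_2(V',V',Y)\|_{L^1L^2}&\la A^2(\ee+b),\\
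\|\ee E_3(V',V')+\ee E_4(V,V,V)\|_{L^1L^2}&\la\ee\ell^{-3}(\ee^{-1/8}\ell A)^2\leq\ee^{3/4}A^2,\\
\|\ee^2E_4(V)\|_{L^1L^2}&\la\ee^2\ell^{-4}|I|\,a\ls\ee a .
\end{align*}
The third line uses the $L^2L^4$ part of $\cN$. It occurs only in the viscous case, where $b=\ee^{3/4}A^{1/2}\geq\ee$. In both cases, these bounds and those of \eqref{R} are $\la\ee^\eta b$.

The energy estimate for \eqref{tY} reads
$$
\frac d{dt}\|\tY\|_{L^2}\leq\|\n\bV\|_{L^\infty}\|\tY\|_{L^2}+\|G_Y\|_{L^2}.
$$
By \eqref{bV}, $\int_0^{t^*}\|\n\bV\|_{L^\infty}\,dt\ls1$. Therefore
\begin{equation}\label{imp3}
\|Y'\|_{L^\infty L^2}\la\ee^\eta b .
\end{equation}

\subsubsection{The $L^\infty$ estimate}

We now prove that
\begin{equation}\label{imp4}
\|Y'\|_{L^\infty L^\infty}\la\ee^{1+\beta+\eta}\ell^{-1}.
\end{equation}
In the inviscid case this follows from \eqref{imp3} and Bernstein's inequality.

In the viscous case, the potential vorticity created by the dissipation of the waves is not small enough in $L^2$. We measure $G_Y$ in $\Bm$ instead. The first term of \eqref{GY} equals $-\cQ\dv(Y'\otimes Y')$. Its norm in $L^1\Bm$ is
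$$
\ls|I|\,\|Y'\|_{L^\infty L^\infty}^2\ls\ee^{1+2\beta}.
$$
The next three terms are $\la\ee A^2$ in $L^1\Bm$, by Proposition \ref{tri} and \eqref{basic}. The last one is $\la\ee a$, by its $L^2$ bound and Bernstein's inequality. Thus
$$
\int_0^{t^*}\|G_Y\|_{\Bm}\,dt\la\ee^{1+2\beta}+\ee A .
$$

The symbol of $\Gamma$ is smooth outside the origin, homogeneous of degree $2$ and at most $-\nu_0|\xi|^2$. Hence $e^{\tau\Gamma}$ has norm at most $Ce^{-c\tau4^k}$ on bounded functions with frequencies $|\xi|\sim2^k$. Summing over dyadic blocks, we see that $e^{\tau\Gamma}\cQ\dv$ has norm $O(\tau^{-1/2})$ on $L^\infty$. Since $G_Y(t')$ has frequencies $\la(1+\ee t')^{-1/2}$, we also get
\begin{align*}
\|e^{\ee(t-t')\Gamma}G_Y(t')\|_{L^\infty}&\la\min\big((1+\ee t')^{-1/2},(\ee(t-t'))^{-1/2}\big)\|G_Y(t')\|_{\Bm}\\
&\ls(1+\ee t)^{-1/2}\|G_Y(t')\|_{\Bm}.
\end{align*}
The initial datum is handled in the same way, using \eqref{R}.

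Let $d(\tau)=(1+\tau)^{1/2}\|\tY(\tau/\ee)\|_{L^\infty}$. Duhamel's formula for \eqref{tY} and \eqref{bV} give
$$
d(\tau)\leq d_0+C\int_0^\tau\frac{(1+\tau)^{1/2}}{(\tau-\tau')^{1/2}(1+\tau')^{5/4}}\,d(\tau')\,d\tau',\qquad d_0\la\ee^{1+\beta+\eta},
$$
with $C$ independent of $\ee$. The kernel is bounded by a constant times
$$
(1+\tau')^{-5/4}+(\tau-\tau')^{-1/2}(1+\tau')^{-3/4}.
$$
So $\R_+$ splits into finitely many intervals, independent of $\ee$, on each of which the integral operator has norm at most $\frac12$ in $L^\infty$. It follows that $d\ls d_0$. Together with \eqref{R}, this proves \eqref{imp4}.

\subsection{Bootstrap}

We fix $\delta$ so small that all the losses $\ee^{-K\delta}$ are at most $\ee^{-\eta/4}$. This determines $s$ in terms of $\eta$.

For small $\ee$, the assumptions \eqref{B1}--\eqref{B3} hold at $t^*=0$ with a margin of a positive power of $\ee$. This follows from \eqref{H1}, \eqref{H2}, Bernstein's inequality and the decomposition $V=W+Y+N$. Estimates \eqref{imp1}, \eqref{imp2}, \eqref{imp3} and \eqref{imp4} improve the assumptions by a positive power of $\ee$. This gain also absorbs the constants which appear when $\ell$ doubles. By continuity, the solution exists and satisfies these estimates on all the intervals $I_n$.

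By \eqref{imp4} and Lemma \ref{trunc}, $\|Y'\|_{W^{1,\infty}}\la\ee^{1+\beta+\eta}$. In the original variables this gives \eqref{main} on the corresponding time interval, which contains $[0,T]$. Point 1 is proved.

In the viscous case, let $t_*$ be the end of $I_{n_*}$. There $\ell\geq\ee^{-4}$, so Lemma \ref{trunc} and \eqref{basic} give
$$
\|V(t_*)\|_{\dot H^{1/2}}\la a\ee^2,\qquad \|\n V(t_*)\|_{H^2}\la a\ee^4 .
$$
The Fujita-Kato theorem therefore applies to $U_\ee(\ee t_*)=\ee^{-1}V(t_*)$, and the solution is global. For $t\geq t_*$ we have
$$
\|Y\|_{W^{1,\infty}}\ls\|q\|_{H^2}\ls\ee^3,\qquad \|\bV\|_{W^{1,\infty}}\ls\ee^3 .
$$
So \eqref{main} remains true, which proves Point 2.

Finally, on $[0,T/\ee]$ we have $\|W\|_{L^2L^\infty}\la A$ and $\|N\|_{L^1L^\infty}\la A^2$. By \eqref{Xi},
$$
\int_0^tW\,dt'=\Xi(t)-\Xi(0)-\int_0^t\big(E_1(V,V)+\ee E_2(V)\big)\,dt',
$$
and the right-hand side is $\la a+A^2$ in $L^\infty$. Since $\cQ V=Y+N$ and $A\leq\ee^{\beta+9\eta}$, Point 3 follows by returning to the original variables. Theorem \ref{Th} is proved. $\blacksquare$

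\subsection{Proof of Proposition \ref{sharp} and Corollary \ref{life}}

\textbf{Proof of Proposition \ref{sharp}:} The two forms of $J$ in \eqref{Ertel} show that
$$
\|\cK J(g,g')\|_{H^s}\ls\|g\|_{H^s}\|g'\|_{H^s}.
$$
If $\ee r$ is small, the map $Q\mapsto\tUo+\ee\cK J(w+Q,w+Q)$ is a contraction on the ball of center $\tUo$ and radius $r$. Its fixed point $Q$ is quasi-geostrophic and is a Lipschitz function of $\tUo$. Then $U_{0,\ee}=w+Q$ satisfies Point 1.

For Point 2, fix Schwartz fields $w_0$ and $Q_0$, the first divergence-free and oscillating, the second quasi-geostrophic, such that $w_0\cdot\n\Omega(Q_0)\not\equiv0$. Apply Point 1 with $w=c_0\ee^{-\gamma}w_0$ and $\tUo=\pm Q_0$, where $c_0$ is small. Put $a=c_0\ee^{1-\gamma}$. In fast variables the two data satisfy, in $H^s$,
$$
V^\pm(0)=aw_0+O(a^2+\ee),\qquad V^+(0)-V^-(0)=O(\ee).
$$
The local theory gives $\|V^\pm\|_{H^s}+\|\p_tV^\pm\|_{H^{s-2}}\ls a$ on $[0,1]$. By \eqref{PV}, the functions $\rho^\pm=q^\pm/\ee$ solve
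$$
\p_t\rho^\pm=-V^\pm\cdot\n\rho^\pm+G_q(V^\pm),\qquad \rho^\pm(0)=\pm\Omega(Q_0).
$$
The transport estimate gives $\|\rho^\pm\|_{H^{s-3}}\ls1$, and then $\|\p_t^2\rho^\pm\|_{L^\infty}\ls a$ on $[0,1]$. Moreover
$$
\p_t\rho^+(0)-\p_t\rho^-(0)=-2a\,w_0\cdot\n\Omega(Q_0)+O(a^2+\ee).
$$
So for one of the signs $\|\p_t\rho^\pm(0)\|_{L^\infty}\gtrsim a$. By Taylor's formula, $\|\rho^\pm(t_0)-\rho^\pm(0)\|_{L^\infty}\gtrsim a$ for a small fixed $t_0$. Since $\rho^\pm(t_0)=q_\ee(\ee t_0)$ and $\tO(\ee t_0)-\tO(0)=O(\ee)$, Point 2 follows. $\blacksquare$

\medskip
\noindent\textbf{Proof of Corollary \ref{life}:} Take $\ee=\max(a^k,b)$ and $\gamma=1-\frac1k$. The data $U_0/\ee$ and $\tUo=\cK q_0/\ee$ satisfy \eqref{H1} and \eqref{H2} with $C_0=\alpha_0=1$. The solution $V$ in fast variables solves the system with Rossby number $1$ and datum $U_0$. By Theorem \ref{Th}, it exists up to the time $T/\ee$. $\blacksquare$

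\section{Appendix}

\subsection{Products and commutators}\label{products}

Let $n\in\{3,4\}$. A \emph{$k$-monomial} in $(g_1,\dots,g_n)$ is an integral $\mathcal M=\int\prod_i\p^{\alpha_i}g_i\,dx$ of components of the $g_i$, with
$$
1\leq|\alpha_i|\leq k,\qquad \sum_i|\alpha_i|\leq2k+n-2 .
$$
It satisfies
\begin{equation}\label{moser}
|\mathcal M|\ls\sum_{i<i'}\|\n g_i\|_{H^{k-1}}\|\n g_{i'}\|_{H^{k-1}}\prod_{l\neq i,i'}\|\n g_l\|_{L^\infty}.
\end{equation}
To see this, choose $\vartheta_i\in[\frac{|\alpha_i|-1}{k-1},1]$ with $\sum\vartheta_i=2$. The Gagliardo-Nirenberg inequality gives
$$
\|\p^{\alpha_i}g_i\|_{L^{2/\vartheta_i}}\ls\|\n g_i\|_{H^{k-1}}^{\vartheta_i}\|\n g_i\|_{L^\infty}^{1-\vartheta_i}.
$$
We apply H\"older's inequality. The resulting bound is log-convex in $(\vartheta_i)$, so it is at most its value at a point where two exponents equal $1$ and the others vanish.

Since $\dv u=0$, every integral $\mathcal M=\int\prod_i\p^{\alpha_i}g_i$ satisfies
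\begin{equation}\label{rule}
\frac d{dt}\mathcal M=\sum_i\int\big(\p^{\alpha_i}D_tg_i-[\p^{\alpha_i},V\cdot\n]g_i\big)\prod_{l\neq i}\p^{\alpha_l}g_l .
\end{equation}
If $\mathcal M$ is a $k$-monomial in $(g_1,g_2,g_3)$, the commutator terms are $k$-monomials in $(V,g_1,g_2,g_3)$.

\begin{lem}\label{comm}
Let $\fm$ be a multiplier and $R_\fm=[V\cdot\n,\fm]V$. Then
$$
\|R_\fm\|_{H^s}\leq C\|V\|_{W^{6,p}}\|V\|_{H^s},\qquad \|\n R_\fm\|_{L^\infty}\leq C\|V\|_{W^{6,p}}^2 .
$$
The constant is controlled by finitely many derivatives of the symbol on the unit sphere.
\end{lem}

\noindent\textbf{Proof:} Multipliers are bounded on $L^p$, and $W^{2,p}$ is an algebra contained in $W^{1,\infty}$. This gives the second bound. For the first one, write
$$
\p^\alpha R_\fm=[V\cdot\n,\fm]\p^\alpha V+[\p^\alpha,V\cdot\n]\fm V-\fm[\p^\alpha,V\cdot\n]V .
$$
Calder\'on's theorem \cite{Ca} states that $\|[g,\fm]\p_if\|_{L^2}\leq C\|\n g\|_{L^\infty}\|f\|_{L^2}$, which handles the first term. The other two are covered by the usual estimate
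$$
\|[\p^\alpha,V\cdot\n]g\|_{L^2}\ls\|\n V\|_{L^\infty}\|g\|_{H^s}+\|V\|_{H^s}\|\n g\|_{L^\infty}.\quad\blacksquare
$$

\subsection{Frequency truncation}

From now on we use the notation of Section \ref{setting}. In particular $1\leq\ell\leq2\ee^{-4}$ and $|I|\ls\ell^2/\ee$. A field $g$ is \emph{tame} if
$$
\ell^k\|\n^kg\|_{L^2}\leq\ee^{-100}\qquad\text{for }k\leq s-20 .
$$
Let $\psi$ be smooth and radial, equal to $1$ on the unit ball and supported in the ball of radius $2$. We set
$$
\cJ=\psi(\ee^\delta\ell D)-\psi(\ee^{-K_1}D).
$$

\begin{lem}\label{trunc}
There is an absolute constant $K_1$ such that the following holds for $s\geq K_1/\delta+50$. Let $n\leq3$, $d\leq6$, and let $g_1,\dots,g_n$ be tame. Then
$$
E_d(g_1,\dots,g_n)(x)=\int\prod_{i=1}^n(\cJ g_i)(x-y_i)\,d\mu(y_1,\dots,y_n)+r(x),
$$
where $\mu$ is a tensor-valued measure of total mass $\la\ell^{-d}$. The remainder $r$ is $O(\ee^{100})$ in $W^{10,3}$, and also in $H^{10}$ if $n\geq2$. Moreover, for $0\leq d\leq6$,
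$$
\|g_1\|_{\dot H^d}\la\ell^{-d}\|g_1\|_{L^2}+\ee^{100}.
$$
\end{lem}

\noindent\textbf{Proof:} Let $g$ be a tame field or an expression of tame fields. Its part with frequencies above $\ee^{-\delta}/\ell$ is $O(\ee^{K_1-K})$ in $H^{22}$, with $K$ absolute. This gives the last statement.

By Bernstein's inequality, the part of $g$ with frequencies below $2\ee^{K_1}$ is $O(\ee^{K_1/2-K})$ in $W^{20,3}$. If $g$ is a product of two such fields, it is bounded in $L^1$, and this part is $O(\ee^{K_1-K})$ in $H^{20}$.

Multipliers preserve $W^{k,3}$ and $H^k$, and $W^{k,3}\cdot H^k\subset H^k$ for $k\geq2$. So, for $K_1$ large, we can insert $\cJ$ in front of every $g_i$ and of every product, up to a remainder $r$ as in the statement.

Each operator $\fm\p^\alpha$ then acts only on $O(|\log\ee|)$ dyadic shells. There it is the convolution with a kernel whose $L^1$ norm is
$$
\ls|\log\ee|\,(\ee^{-\delta}/\ell)^{|\alpha|}.
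$$
Composing these convolutions gives $\mu$. For $\fm=\cS(\sigma)$ the constants are polynomial in $\sigma$, hence integrable against $\chi$. $\blacksquare$

\begin{prop}\label{tri}
Tame fields satisfy, up to the remainders of Lemma \ref{trunc},
\begin{gather*}
\|E_d(g_1,g_2,g_3)\|_{L^1Z}\la\cN(g_1)\cN(g_2)\cN(g_3),\qquad \|E_d(g_1,g_2)\|_Z\la\|g_1\|_{L^2}\|g_2\|_{L^2},\\
\|E_d(g_1,g_2)\|_{\Bm}\la\|g_1\|_X\|g_2\|_X,\qquad \|E_d(g_1,g_2,g_3)\|_{\Bm}\la\|g_1\|_X\|g_2\|_X\|g_3\|_{L^\infty}.
\end{gather*}
\end{prop}

\noindent\textbf{Proof:} All these norms are translation invariant. By Lemma \ref{trunc}, it suffices to treat pointwise products of fields with frequencies $\ls\ee^{-\delta}$. A field $g$ with such frequencies satisfies
$$
\|g\|_{L^2}\la\|g\|_Z,\qquad \|g\|_Z\la\|\widehat g\|_{L^\infty},\qquad \|g\|_Z\la\|g\|_{L^1_3L^2_h}+\|g\|_{L^2_3L^{4/3}_h}.
$$
For the last bound we use $\sup_{\xi_3}\|\widehat g(\cdot,\xi_3)\|_{L^2}\ls\|g\|_{L^1_3L^2_h}$ and $L^{4/3}(\R^2)\subset\dot H^{-1/2}(\R^2)$. The middle bound gives the bilinear estimate in $Z$.

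For the trilinear estimate, Bernstein's inequality gives $\|g_i\|_{L^\infty_3L^8_h}\la\|g_i\|_X$. Hence
$$
\|g_1g_2g_3\|_{L^1L^2_3L^{4/3}_h}\leq\|g_1\|_{L^\infty L^2}\|g_2\|_{L^2L^\infty_3L^8_h}\|g_3\|_{L^2L^\infty_3L^8_h}\la\prod_i\cN(g_i).
$$
Next we split each factor into its $O(|\log\ee|)$ vertical blocks. By symmetry we may assume that $\zeta_1\leq\zeta_2\leq\zeta_3$. We put the first factor in $L^\infty L^2$ and the other two in $L^2L^4_3L^\infty_h$:
$$
\Big\|\prod_i\Delta_{\zeta_i}g_i\Big\|_{L^1L^1_3L^2_h}\ls\zeta_1^{1/2}\zeta_2^{-1/4}\zeta_3^{-1/4}\prod_i\cN(g_i)\leq\prod_i\cN(g_i).
$$

Finally, a product of two elements of $X$ and of a bounded function lies in
$$
L^3+L^6_3L^{12/5}_h+L^\infty_3L^2_h .
$$
Each of these spaces $L^r_3L^{r'}_h$ satisfies $\frac1r+\frac2{r'}=1$, so it embeds in $\Bm$ by Bernstein's inequality. $\blacksquare$

\subsection{Dispersion and Strichartz estimates}

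\begin{prop}\label{Stri}
Let $F\neq1$, and let $g=\Pi g$ have its frequencies in the support of $\cJ$. Then
$$
\cN(g)\la\|g\|_{L^\infty Z}+\|(\p_t-\cL)g\|_{L^1Z}.
$$
\end{prop}

\noindent\textbf{Proof:} By Duhamel's formula and Minkowski's inequality, it suffices to prove that $\cN(e^{\pm it\omega(D)}f)\la\|f\|_Z$. The two signs are treated in the same way, and the $L^\infty Z$ bound is clear. We decompose $f$ into dyadic blocks $|\xi_h|\sim\rho$, $|\xi_3|\sim\zeta$, where now $\rho$ and $\zeta$ may be arbitrarily small. We set
$$
m=\min(\rho,\zeta),\qquad \bar m=m+\ee^{1/2},\qquad \lambda=\frac m{\max(\rho,\zeta)} .
$$

\emph{Step 1: the rescaled phase.} We have $\omega=\omega_1(\xi_3^2/|\xi_h|^2)=\omega_2(|\xi_h|^2/\xi_3^2)$, where
$$
\omega_1(r)=\Big(\frac{F^{-2}+r}{1+r}\Big)^{1/2},\qquad \omega_2(r)=\Big(\frac{1+F^{-2}r}{1+r}\Big)^{1/2}.
$$
Since $F\neq1$, the derivatives of $\omega_1$ and $\omega_2$ do not vanish on $[0,\infty[$. Put $w=\xi_3/|\xi_h|$. On the unit block $|\xi_h|\sim|\xi_3|\sim1$ we have
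$$
\omega(\rho\xi_h,\zeta\xi_3)=\text{const}+\lambda^2\phi_\lambda(\xi),\qquad \phi_\lambda(\xi)=h_\lambda(w),
$$
where
$$
h_\lambda(w)=\frac{\omega_1(\lambda^2w^2)-\omega_1(0)}{\lambda^2}\ \text{ if }\zeta\leq\rho,\qquad h_\lambda(w)=\frac{\omega_2(\lambda^2w^{-2})-\omega_2(0)}{\lambda^2}\ \text{ if }\zeta>\rho .
$$
Both families are smooth in $\lambda\in[0,1]$, and $|h_\lambda'|\geq c>0$ on the block. A computation in cylindrical coordinates gives
$$
\det\n^2\phi_\lambda=\frac{w\,h_\lambda'(w)^3}{|\xi_h|^6}.
$$
The Hessian is thus uniformly non-degenerate.

\emph{Step 2: estimates on the unit block.} Let $k_t$ be the kernel of $e^{it\phi_\lambda(D)}$ localized on the unit block. The stationary phase theorem for $|x|\ls\langle t\rangle$, and integration by parts elsewhere, give
$$
|k_t(x)|\ls\langle t\rangle^{-3/2}\big(1+|x|/\langle t\rangle\big)^{-10}
$$
uniformly in $\lambda$. Hence $\|k_t\|_{L^2_3L^\infty_h}\ls\langle t\rangle^{-1}$. By Young's inequality and interpolation with the $L^2$ bound, convolution with $k_t$ has norm
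$$
O(\langle t\rangle^{-1})\ \text{ on }L^{4/3}_3L^1_h\to L^4_3L^\infty_h\text{ and on }L^{6/5}\to L^6,\qquad O(\langle t\rangle^{-3/4})\ \text{ on }L^{4/3}\to L^4 .
$$

Suppose moreover that $\zeta\leq\lambda_0\rho$, with $\lambda_0$ small and fixed. Then $|\p_3^2\phi_\lambda|\geq c$, because $\phi_0=\omega_1'(0)\xi_3^2/|\xi_h|^2$. Van der Corput's lemma in $\xi_3$ and Plancherel's theorem in $x_h$ give the bound $\langle t\rangle^{-1/2}$ from $L^1_3L^2_h$ to $L^\infty_3L^2_h$. Interpolating with the bound from $L^1$ to $L^\infty$, we get $\langle t\rangle^{-1}$ from $L^1_3L^{4/3}_h$ to $L^\infty_3L^4_h$.

We now apply the $TT^*$ argument and Schur's test on a time interval of length $\Theta$. The operator $f\mapsto e^{it\phi_\lambda(D)}f$ maps $L^2$ to $L^2L^r_3L^{r'}_h$ with norm $O(c_\Theta)$, where
\begin{itemize}
\item $c_\Theta=\log^{1/2}(2+\Theta)$ for $(r,r')=(4,\infty)$ and $(6,6)$, and also for $(\infty,4)$ if $\zeta\leq\lambda_0\rho$;
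\item $c_\Theta=\Theta^{1/8}$ for $(r,r')=(4,4)$.
\end{itemize}
In all cases we may also take $c_\Theta=\Theta^{1/2}$, by Bernstein's inequality.

\emph{Step 3: scaling.} On the original block, $\|f\|_{L^2}\ls\bar m^{1/2}\|f\|_Z$. With $\Theta=\lambda^2|I|$ we get
$$
\|e^{it\omega(D)}f\|_{L^2L^r_3L^{r'}_h}\ls P\,\zeta^{\frac12-\frac1r}\rho^{1-\frac2{r'}}\|f\|_Z,\qquad P=\lambda^{-1}c_\Theta\,\bar m^{1/2}.
$$
Recall that $\rho,\zeta\la\ell^{-1}$. In the logarithmic cases,
$$
\lambda^{-1}c_\Theta\la\min\big((\ell m)^{-1},\ell\ee^{-1/2}\big).
$$
Distinguishing $m\geq\ee^{1/2}$ and $m\leq\ee^{1/2}$, we find
$$
P\la\min(m^{-1/2},\ell\,\bar m^{-1/2}).
$$
We now check the three remaining parts of $\cN$.
\begin{itemize}
\item For $(4,\infty)$ the constant is $P\zeta^{1/4}\rho$. If $m=\zeta$, the second bound on $P$ shows that it is $\la(\zeta+\ee^{1/2})^{-1/4}$. If $m=\rho$, the first bound shows that it is $\la1\la(\zeta+\ee^{1/2})^{-1/4}$.
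\item For $X$ we use $(\infty,4)$ if $\zeta\leq\lambda_0\rho$, and the constant is $P\zeta^{1/2}\rho^{1/2}\la1$. Otherwise $m\sim\rho$ and we use $(6,6)$. The constant is then $P\zeta^{1/3}\rho^{2/3}\la1$.
\item For $(4,4)$ we have
$$
\lambda^{-1}c_\Theta\leq\min\big(\lambda^{-3/4}|I|^{1/8},|I|^{1/2}\big)\la\ell\ee^{-1/8}\bar m^{-3/4}.
$$
So the constant is $\la\ell\ee^{-1/8}\bar m^{-1/4}\zeta^{1/4}\rho^{1/2}\la\ell\ee^{-1/8}$.
\end{itemize}

There are $O(|\log\ee|^2)$ blocks with $m\geq\ee^{100}$. On the other blocks, the choice $c_\Theta=\Theta^{1/2}$ gives constants $\la|I|^{1/2}m^{1/4}$, whose sum is $\la1$. Summing over the blocks completes the proof. $\blacksquare$

\end{document}
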